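# Universal Gröbner bases by dynamic programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Babson, Onn and Thomas proved that, for fixed $d$, the initial staircases, the state polyhedron and the universal Gröbner basis of an ideal of colength $n$ in $d$ variables can be computed with $O(n^{2d+1}(\log n)^{(2d-1)(d-1)})$ arithmetic operations. We give a short elementary proof, with the bound $O(n^{2d+1})$. The algorithm grows staircases one monomial at a time and discards dominated ones, as in dynamic programming for the knapsack problem. No zonotope, matroid polytope or hyperplane arrangement is needed.

## 1. Introduction

Fix $d\ge1$ and a field $\mathbb F$. Let $I\subset\mathbb F[x]=\mathbb F[x_1,\dots,x_d]$ be an ideal with $\dim_{\mathbb F}\mathbb F[x]/I=n$. The *initial staircase* of a monomial order is the set of exponents in $\mathbb N^d$ that are not leading exponents of elements of $I$. Let $\Lambda(I)$ be the set of all initial staircases. The *universal Gröbner basis* $\mathcal U(I)$ is the union of all reduced Gröbner bases of $I$. For a finite set $C\subset\mathbb N^d$ put $\sigma(C)=\sum_{v\in C}v$, and let

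$$\mathcal S(I)=\operatorname{conv}\{\sigma(B):B\in\Lambda(I)\}+\mathbb R^d_{\ge0}.$$

**Theorem.** *Given one reduced Gröbner basis of $I$, one can deterministically compute $\Lambda(I)$, $\mathcal U(I)$ and the vertices of $\mathcal S(I)$ with $O(n^{2d+1})$ arithmetic operations. Moreover, $\mathcal S(I)$ is the state polyhedron of $I$: its normal fan is the Gröbner fan.*

The input and output are those of Babson, Onn and Thomas [1, Theorem 4.2]. In particular, the leading monomials of the input are marked. We count operations in $\mathbb F$ and bookkeeping operations on numbers of $O(\log n)$ bits. Implied constants depend only on $d$. Over $\mathbb Q$ the algorithm also has polynomial bit complexity (Section 6).

### Previous proofs

The theorem is proved in [1] with the bound $O(n^{2d+1}(\log n)^{(2d-1)(d-1)})$. That proof realizes the state polyhedron through a projection of a matroid polytope and determines the edge directions of that polytope. It deduces that one "Hilbert zonotope" refines all state polyhedra, enumerates the vertices of the zonotope, and runs a greedy algorithm at each. Onn [13] applies the same method to general matroids.

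The shortest earlier route I know omits the polytopes and runs the greedy algorithm once in each cell of a hyperplane arrangement. Hausbrandt and Ruzika [8] describe it for general parametric matroids. Both versions rely on an optimal-time construction of arrangements [2], whose analysis rests on the zone theorem [3]. A different method, valid for arbitrary ideals, traverses the Gröbner fan by crossing facets [5].

### What is new

We do not enumerate monomial orders at all. We grow linearly independent staircases under one pruning rule:

> Among staircases of the same size whose sums agree in the first $d-1$ coordinates, keep just one, with the smallest last coordinate.

At most $n^{2d-2}$ staircases of each size survive, and a few lines show that no initial staircase is lost. A final test removes the survivors that are not initial. This rule replaces the zonotope, the matroid polytope and the arrangement algorithm. It also removes the logarithmic factor from the bound in [1].

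The proof uses only the division algorithm, Gaussian elimination and basic convexity. Every subroutine is proved here.

The supporting ideas are classical. Lemma 1 is the optimality of the greedy algorithm (Gale [6]; compare [1, Proposition 2.2]). Growing a staircase by linear algebra comes from [10, 4], and our recursion for normal forms is from [4]. Hashemi, Kreuzer and Pourkhajouei [7] enumerate all independent $n$-element staircases of an ideal of points, of which there can be superpolynomially many. Discarding dominated partial solutions is familiar from the knapsack problem [12]. The inequalities in Lemma 3 are the usual description of a Gröbner cone [11].

## 2. Notation

The case $n=1$ is trivial, so let $n\ge2$. Write $e_1,\dots,e_d$ for the unit vectors and $\le$ for the coordinatewise order. We regard a monomial order $\prec$ as an order on $\mathbb N^d$. It is compatible with addition, and $u\le v$ implies $u\preceq v$.

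Call $w\in\mathbb R^d$ *generic* if its coordinates are positive and linearly independent over $\mathbb Q$. Generic vectors are dense in $\mathbb R^d_{\ge0}$. Each defines a monomial order by comparing the values $w\cdot u$.

A *staircase* is a finite subset $C\subset\mathbb N^d$ that is closed downward under $\le$. Its *corners* are the minimal elements of $\mathbb N^d\setminus C$. Adding a corner to a staircase gives a staircase. The empty staircase has the single corner $0$, and every corner of a nonempty $C$ has the form $v+e_i$ with $v\in C$. Hence, if $|C|\le n$:

- $C\subseteq\{0,\dots,n-1\}^d$, so $\sigma(C)\in\{0,\dots,n^2-1\}^d$;
- $C$ has at most $dn$ corners, all in the box $X=\{0,\dots,n\}^d$, and direct testing lists them in $O(n^2)$ operations.

Write $[u]$ for the class of $x^u$ in $\mathbb F[x]/I$. A set of exponents is *independent* if its classes are linearly independent. The division algorithm gives the following fact.

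> $(*)$ If $B$ is the initial staircase of $\prec$, then the classes $[b]$ with $b\in B$ form a basis of $\mathbb F[x]/I$, and each $[u]$ is a linear combination of those $[b]$ with $b\preceq u$.

## 3. The algorithm and its correctness

### Step 1: grow and prune

Put $L_0=\{\emptyset\}$. For $k=1,\dots,n$:

1. Form all *candidates*: the independent sets $C\cup\{u\}$ with $C\in L_{k-1}$ and $u$ a corner of $C$.
2. Put the candidates into buckets according to the first $d-1$ coordinates of their sums.
3. From each nonempty bucket keep one candidate whose sum has the smallest last coordinate. Let $L_k$ be the set of kept candidates.

Each $L_k$ consists of independent $k$-element staircases. Counting buckets gives

$$|L_k|\le n^{2d-2}.$$

For the next two lemmas, fix any monomial order $\prec$. List its initial staircase as $b_1\prec\dots\prec b_n$, and put $B_k=\{b_1,\dots,b_k\}$.

**Lemma 1.** *If $C\ne B_k$ is an independent $k$-element set, then $\sigma(B_k)\prec\sigma(C)$.*

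*Proof.* List $C$ as $c_1\prec\dots\prec c_k$. If $c_j\prec b_j$, then by $(*)$ the $j$ independent classes $[c_1],\dots,[c_j]$ lie in the span of $[b_1],\dots,[b_{j-1}]$, which is impossible. So $b_j\preceq c_j$ for all $j$, strictly for some $j$. Add these inequalities. ∎

**Lemma 2.** *$B_k\in L_k$ for every $k$. Consequently $\Lambda(I)\subseteq L_n$.*

*Proof.* This holds for $k=0$. Suppose $B_{k-1}\in L_{k-1}$. Every exponent $v\le b_k$ other than $b_k$ lies in the initial staircase and precedes $b_k$, so it lies in $B_{k-1}$. Thus $b_k$ is a corner of $B_{k-1}$, and $B_k$ is a candidate.

If a different set $C$ were kept from its bucket, then $\sigma(C)\le\sigma(B_k)$ coordinatewise. This gives $\sigma(C)\preceq\sigma(B_k)$, contradicting Lemma 1. ∎

### Step 2: test the survivors

Let $C\in L_n$. Its classes form a basis of $\mathbb F[x]/I$. So for each corner $u$ of $C$ there is a unique polynomial

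$$g_u=x^u-\sum_{v\in C}\alpha_{uv}x^v\in I.$$

Let $G_C$ be the set of these polynomials. If $C$ is the initial staircase of $\prec$, then $G_C$ is the reduced Gröbner basis for $\prec$. Put

$$D_C=\{u-v:\alpha_{uv}\ne0\}\cup\{e_1,\dots,e_d\}.$$

**Lemma 3.** *The following are equivalent:*

(a) *$C\in\Lambda(I)$;*

(b) *some $w\in[0,1]^d$ satisfies $w\cdot a>0$ for all $a\in D_C$;*

(c) *$C$ is the initial staircase of a generic vector.*

*Proof.* (a)⇒(b). Let $C$ be the initial staircase of $\prec$. Each element of $D_C$ is a difference $u-v$ with $u\succ v$, by $(*)$ and because $e_i\succ0$. Adding such inequalities shows that no nonempty sum of elements of $D_C$, with repetitions allowed, is zero. Since $D_C$ consists of integer vectors, it follows that $0\notin\operatorname{conv}D_C$. A separating hyperplane gives $w$ with $w\cdot a>0$ on $D_C$. This $w$ is positive, so it can be scaled into $[0,1]^d$.

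(b)⇒(c). Perturb $w$ to be generic, keeping the strict inequalities. Each corner $u$ of $C$ is then the leading exponent of $g_u\in I$. So the initial staircase of $w$ is contained in $C$. Both sets have $n$ elements, so they are equal.

(c)⇒(a) is immediate. ∎

Step 2 tests (b) for each $C\in L_n$. Whenever it holds, the algorithm outputs $C$, $G_C$ and $\sigma(C)$. By Lemmas 2 and 3, the staircases output are exactly the members of $\Lambda(I)$, and the union of their sets $G_C$ is $\mathcal U(I)$.

### The state polyhedron

Let $w$ be generic, with initial staircase $B$. Lemma 1 gives $w\cdot\sigma(B)<w\cdot\sigma(C)$ for every other $C\in\Lambda(I)$. Since $w$ is positive, $\sigma(B)$ is its unique minimizer on $\mathcal S(I)$. By Lemma 3, every $B\in\Lambda(I)$ arises in this way. So the sums output are distinct and are exactly the vertices of $\mathcal S(I)$.

The closed minimizing normal cone at the vertex $\sigma(B)$ is full-dimensional and lies in $\mathbb R^d_{\ge0}$, so it is the closure of its generic vectors. We have just seen that these are exactly the generic vectors with initial staircase $B$. Their closure is the Gröbner cone of $B$. Thus the normal fan and the Gröbner fan have the same maximal cones, and they coincide.

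## 4. The operation count

**Normal forms.** Let $\prec$ be the order of the input Gröbner basis and $\lambda$ its initial staircase. We first express every $[u]$ with $u\in X$ in the basis $\{[v]:v\in\lambda\}$. If $u$ lies in $\lambda$ or is a corner of $\lambda$, the expression is read from the input.

Otherwise $u-e_i\in\mathbb N^d\setminus\lambda$ for some $i$, and multiplication by $x_i$ shows that

$$[u-e_i]=\sum_{v\in\lambda}\beta_v[v]\quad\Longrightarrow\quad[u]=\sum_{v\in\lambda}\beta_v[v+e_i].$$

By $(*)$, the exponent $u-e_i$ and all the exponents $v+e_i$ with $\beta_v\ne0$ precede $u$. They also lie in $X$. So this recursion terminates. If results are stored, it costs $O(n^2)$ per exponent and $O(n^{d+2})$ in all. From now on $[u]$ is a known vector in $\mathbb F^n$.

**Step 1.** With each kept staircase $C$ we store:

- an $n\times n$ matrix $P_C$ whose kernel is the span of $\{[v]:v\in C\}$, starting with the identity for $C=\emptyset$;
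- the vector $P_C[u]$ for each corner $u$ of $C$.

The set $C\cup\{u\}$ is independent exactly when $P_C[u]\ne0$. So all candidates arising from $C$ are found and put into buckets in $O(n^2)$ operations.

We compute new data only for a candidate $C'=C\cup\{u\}$ that is kept. This takes one elimination step. Let $y=P_C[u]$ and choose $j$ with $y_j\ne0$. The map

$$T(z)=z-(z_j/y_j)\,y$$

has kernel $\mathbb Fy$, so we may take $P_{C'}=TP_C$. Apply $T$, at cost $O(n)$ per vector, to the columns of $P_C$ and to the $O(n)$ stored vectors. Any new corner of $C'$ is among $u+e_1,\dots,u+e_d$ and needs one matrix–vector product.

Each kept staircase therefore costs $O(n^2)$, and Step 1 costs $O(n\cdot n^{2d-2}\cdot n^2)=O(n^{2d+1})$.

**Step 2.** For each $C\in L_n$, Gaussian elimination on an $n\times O(n)$ matrix finds $G_C$ in $O(n^3)$ operations. The set $D_C$ has $O(n^2)$ elements, all in $\{-n,\dots,n\}^d$. By Lemma 4 below, testing (b) costs $O(n^2\log^dn)=O(n^3)$. So Step 2 costs $O(n^{2d-2}\cdot n^3)=O(n^{2d+1})$.

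Since $d+2\le 2d+1$, the total is $O(n^{2d+1})$.

## 5. The test by ternary search

Condition (b) is a linear program in fixed dimension, which can be solved in linear time [9]. We do not need that result, because ternary search is fast enough.

**Lemma 4.** *Given a set $D\subseteq\{-n,\dots,n\}^d$ of $m\ge1$ vectors, one can decide in $O(m\log^dn)$ operations whether some $w\in[0,1]^d$ satisfies $w\cdot a>0$ for all $a\in D$.*

*Proof.* The function $f(w)=\min_{a\in D}w\cdot a$ is concave, is $n$-Lipschitz in each coordinate, and costs $O(m)$ to evaluate. Its maximum on $[0,1]^d$ is nonnegative. This maximum is the last coordinate of a vertex of

$$\{(w,t):w\in[0,1]^d,\ t\le w\cdot a\text{ for all }a\in D\}.$$

By Cramer's rule it is either $0$ or at least $\gamma=1/((d+1)!\,n^{d+1})$. So it suffices to estimate it within $\gamma/3$.

We show by induction on $j\le d$ that, for $0<\varepsilon<1$, the maximum of any concave, coordinatewise $n$-Lipschitz function $f$ on $[0,1]^j$ can be estimated within $\varepsilon$ from $O(\log^j(n/\varepsilon))$ evaluations. The case $j=0$ is trivial.

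For $j\ge1$, the function $h(t)=\max f(t,\cdot)$ is concave and $n$-Lipschitz, and its values can be estimated by induction. Put

$$r=\lceil\log_{3/2}(2n/\varepsilon)\rceil,\qquad\delta=\varepsilon/(4r+2).$$

Start with the interval $[0,1]$ and repeat the following $r$ times. Estimate $h$ within $\delta$ at the two trisection points. Name them $p$ and $q$ so that the estimate at $p$ is no larger, and delete the outer third next to $p$, retaining $p$ itself.

Since $h(p)\le h(q)+2\delta$, concavity gives $h\le h(p)+2\delta$ on the deleted third. So each deletion lowers the maximum by at most $2\delta$. Finally, estimate $h$ within $\delta$ at an endpoint of the remaining interval. The total error is at most

$$2r\delta+n(2/3)^r+\delta\le\varepsilon.$$

We made $2r+1=O(\log(n/\varepsilon))$ recursive calls, and $\log(n/\delta)=O(\log(n/\varepsilon))$. This completes the induction. ∎

The Theorem is proved.

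## 6. Two remarks on the computational model

**Repeated polynomials.** As in [1], $\mathcal U(I)$ is produced as a union of reduced Gröbner bases. Repetitions can be removed within the same bound. Deleting the leading exponent from the support of an output polynomial leaves an independent set. Hence output polynomials with equal supports are proportional, and each support carries at most $n+1$ distinct ones, one per choice of leading exponent. Sort the $O(n^{2d-1})$ polynomials by support, and compare each with those already retained for its support. This costs $O(n^2)$ per polynomial.

**Bit complexity over $\mathbb Q$.** Let the input have bit length $\ell$. By Lemma 3 and the proof of Lemma 4, some $w\in[0,1]^d$ satisfies $w\cdot a\ge\gamma$ for all $a\in D_\lambda$.

For $u\in X$, consider reducing $x^u$ by the input basis in rounds, rewriting every monomial outside $\lambda$ once per round. The largest $w$-weight of such a monomial starts at most $dn$ and falls by at least $\gamma$ per round. So there are $n^{O(1)}$ rounds. Each round multiplies a common denominator, and the sum of the absolute values of the coefficients, by at most $2^{O(\ell)}$. Thus the vectors $[u]$ have polynomial bit length.

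The matrix $P_C$ is the projection, along the span of $\{[v]:v\in C\}$, onto the subspace where the chosen pivot coordinates vanish. By Cramer's rule its entries have polynomial bit length, as do the entries arising in Gaussian elimination. Ternary search uses only rationals of $O(\log n)$ bits. The algorithm is therefore strongly polynomial over $\mathbb Q$.
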